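\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\OS}{\mathcal{O}_S}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\XB}{\mathcal{X}(B)}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\Res}{\operatorname{Res}}

\title[Integral Points in Families of Orbits]{Integral Points in Orbits for Almost All Members of a Family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\varphi_t$ be a family of rational functions of degree at least two, parametrized by a projective space over a number field, whose second iterate is not a polynomial. Let $\beta_t$ be a marked point. We show that for almost all $t$, the only $S$-integers in the orbit of $\beta_t$ are those which occur as constants in the generic orbit. If no iterate of the marked point is constant, the number of $S$-integers in the orbit is zero on average, with a power saving. This proves a conjecture of Hindes for all families over the projective line. The same holds for algebraic parameters of bounded degree on the line. The main step is a height bound for the unit equation in almost all number fields of an algebraic family.
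\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\Qbar$ be a number field, let $S$ be a finite set of places of $\QQ$ with $\infty\in S$, and write $\OS$ for the ring of $S$-integers of $\Qbar$. The basic finiteness theorem for integral points in dynamics is the following result from \cite{Sil93}, in which $\psi^n$ is the $n$th iterate of $\psi$.

\begin{thm}[Silverman]\label{silverman}
Let $\psi\in K(z)$ have degree at least two, and suppose that $\psi^2$ is not a polynomial. Then for each $y\in\PP^1(K)$, the orbit $\Orb_\psi(y)=\{y,\psi(y),\psi^2(y),\dots\}$ meets $\OS$ in a finite set.
\end{thm}

One expects a typical orbit to contain no integral points. To make this precise, let $\bt=(t_1,\dots,t_k)$ be affine coordinates on $\PP^k$. Fix a rational function $\varphi\in K(\bt)(z)$ of degree $d\geq2$ in $z$, with $\varphi^2$ not a polynomial in $z$, and a point $\beta\in\PP^1(K(\bt))$. Fix a non-empty Zariski open set $U\subset\PP^k$ on which $\beta_t$ is defined, $\varphi_t$ is defined and of degree $d$, and $\varphi_t^2$ is not a polynomial. Writing $H$ for the absolute multiplicative Weil height, we average over either of the following sets:
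\begin{enumerate}
\item[(a)] $\XB=\{t\in U(K)\mid H(t)\leq B\}$;
\item[(b)] $\XB=\{t\in U(\Qbar)\mid [\QQ(t):\QQ]\leq e,\ H(t)\leq B\}$, where $k=1$ and $e\geq 1$ is fixed.
\end{enumerate}
When only the starting point moves, the expectation was confirmed in \cite{Hindes} for (a) and in \cite[Theorem 1.7]{GH} for (b).

\begin{thm}[Hindes, Gunther--Hindes]
If $k=1$, $\varphi\in K(z)$ and $\beta_t=t$, then the average of $\#(\Orb_\varphi(t)\cap\OS)$ over $\XB$ tends to zero as $B\to\infty$.
\end{thm}

Hindes \cite{Hindes} conjectured that the average also vanishes when the map moves in a family over a curve. He proved this for certain explicit families, and he obtained a general result by assuming a height uniformity conjecture from arithmetic geometry.

The difficulty is that the poles of the iterates of $\varphi_t$ generate number fields which change with $t$, so Roth's theorem does not apply uniformly. Hsia and Silverman \cite{HS} bound the number of $n$ for which $\varphi_t^n(\beta_t)$ is integral, but their bound allows every $t$ to have one very large such $n$. Linear forms in logarithms (see \cite{GY}, and \cite{Pasten} for recent progress) give $n\ll\log B$. In that range, however, the function $t\mapsto\varphi_t^n(\beta_t)$ can have degree larger than $\#\XB$.

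Our main theorem treats every family over projective space, unconditionally. Let $\mathcal{C}$ be the set of elements of the generic orbit $\Orb_\varphi(\beta)$ which are constants lying in $\OS$. These belong to every specialized orbit, so $\mathcal{C}$ is finite by Theorem \ref{silverman}.

\begin{thm}\label{main}
In both cases \textup{(a)} and \textup{(b)} there is a $\delta>0$ such that
\[\Orb_{\varphi_t}(\beta_t)\cap\OS=\mathcal{C}\]
for all $t\in\XB$ outside a proportion $O(B^{-\delta})$, and such that
\[\frac{\sum_{t\in\XB}\#(\Orb_{\varphi_t}(\beta_t)\cap\OS)}{\#\XB}=\#\mathcal{C}+O(B^{-\delta}).\]
In particular, if no $\varphi^n(\beta)$ is constant, then the average tends to zero.
\end{thm}

\begin{rmk}
A curve with infinitely many $K$-points is birational to $\PP^1$ or to an elliptic curve. Theorem \ref{main} settles Hindes' conjecture in the first case. Our method does not reach the second, because the rational points of an elliptic curve are too sparse.
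\end{rmk}

\begin{rmk}
We may take for $\varphi$ the universal map of degree $d$, with $k=2d+1$, and for $\beta$ a fixed point $y$ of $\PP^1(K)$. Thus for $100\%$ of the maps $\psi\in K(z)$ of degree $d$, none of $\psi(y),\psi^2(y),\dots$ is an $S$-integer.
\end{rmk}

In place of a height uniformity conjecture, we prove a height bound which holds for almost all parameters and for all points at once. Write $h=\log H$.

\begin{thm}\label{heights}
There are constants $C,\delta>0$ such that the following holds for all $t\in\XB$ outside a proportion $O(B^{-\delta})$. If $y\in\PP^1(K(t))$ and $\varphi_t^4(y)\in\OS$, then $h(y)\leq C\log B$.
\end{thm}

This in turn comes from a statement about the unit equation. For an algebraic number $x\neq0,1$, let $N_S(x)$ be the counting function of the divisor $\{0,1,\infty\}$, defined in Section 2. It vanishes exactly when $x$ and $1-x$ are $S$-units.

\begin{thm}\label{units}
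Let $F\in\ZZ[u_1,\dots,u_m,X]$ be irreducible and monic in $X$, and let $A>0$. There are constants $C,\delta>0$ such that, for $T\geq2$, all but $O(T^{m-\delta})$ of the points $u\in\ZZ^m\cap[-T,T]^m$ have the following property. If $\theta$ is a root of $F(u,X)$ and $x\in\QQ(\theta)\setminus\{0,1\}$ satisfies $N_S(x)\leq A\log T$, then $h(x)\leq C\log T$.
\end{thm}

To prove Theorem \ref{units}, we suppose that many neighboring parameters carry large solutions of similar height. The box principle produces an algebraic function which agrees with each solution to high order, and a Wronskian argument shows that this is impossible. The passage from one auxiliary function to many small Taylor coefficients is familiar from the theory of $G$-functions \cite{Bombieri}, and the division of the parameters into short ranges is in the spirit of Bombieri and Pila \cite{BP}. On the dynamical side, the use of the poles of an iterate is due to Silverman \cite{Sil93}. The plan of first bounding the iterate and then treating the remaining iterates one at a time is that of \cite{Hindes,GH}.

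\section{Notation and Known Results}

For a place $w$ of a number field $L$, we let $|\cdot|_w$ extend one of the usual absolute values of $\QQ$, and we let $n_w$ be the local degree. We write $w\mid S$ if $w$ lies over $S$, and $D_L$ for the discriminant of $L$. For $x\in L\setminus\{0,1\}$, put
\[\lambda_w(x)=\log\max\{|x|_w,\ |x|_w^{-1},\ |1-x|_w^{-1}\},\qquad N_S(x)=\frac{1}{[L:\QQ]}\sum_{w\nmid S}n_w\lambda_w(x).\]
At most one of the three numbers in the maximum exceeds $1$ when $w$ is finite, and at most one exceeds $2$ when $w$ is infinite. Each of $x$, $1/x$ and $1/(1-x)$ has height $h(x)+O(1)$. Hence
\begin{equation}\label{three}
\frac{1}{[L:\QQ]}\sum_{w\mid S}n_w\lambda_w(x)=3h(x)-N_S(x)+O(1).
\end{equation}

We need the effective theory of the unit equation only in a crude form.

\begin{thm}[Gy\H{o}ry, Gy\H{o}ry--Yu]\label{baker}
There is a constant $c=c(n,S)$ such that $h(x)\leq c\,|D_L|^{c}(1+N_S(x))$ for every number field $L$ of degree at most $n$ and every $x\in L\setminus\{0,1\}$.
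\end{thm}

Indeed, the class number, regulator and $S$-regulator of $L$ are $O(|D_L|)$. So we can write $x=\alpha_1\varepsilon_1$ and $1-x=\alpha_2\varepsilon_2$ with $S$-units $\varepsilon_i$ and $h(\alpha_i)\ll N_S(x)+|D_L|$; see \cite[\S4.3]{EG}. Then \cite[Theorem 1]{GY} applies to $\alpha_1\varepsilon_1+\alpha_2\varepsilon_2=1$.

We also use Hilbert's irreducibility theorem in the quantitative form of \cite[Theorem 2.1]{Cohen}.

\begin{thm}[Cohen]\label{cohen}
Let $F\in\ZZ[u_1,\dots,u_m,X]$ have positive degree in $X$ and be irreducible over a number field $L$. Then $F(u,X)$ is irreducible over $L$ for all but $O(T^{m-1/2}\log T)$ points $u\in\ZZ^m\cap[-T,T]^m$.
\end{thm}

The height $h(\psi)$ of a rational function is the projective height of its coefficient vector. If $\psi\in\Qbar(z)$ has degree $d$, its poles have height $O_d(h(\psi)+1)$, and
\begin{equation}\label{functorial}
h(\psi(y))=d\,h(y)+O_d(h(\psi)+1)\qquad\text{for all }y\in\PP^1(\Qbar).
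\end{equation}
For maps of bounded degree we also have $h(\psi\circ\chi)\ll h(\psi)+h(\chi)+1$. See \cite{BG,HS} for these facts. If $d\geq2$ and $\psi^2$ is not a polynomial, then $\psi^4$ has at least three distinct poles in $\PP^1$, by \cite[Theorem 1.7 and Proposition 3.44]{SilBook}.

Finally, we encode a parameter $t\in\XB$ by an integer vector $u(t)\in[-T,T]^m$.

In case (a), write $t=[\xi_0:\dots:\xi_k]$ with $\xi_i\in\OK$ all of whose conjugates are $O(B)$. Let $u(t)$ list the coordinates of the $\xi_i$ in a fixed integral basis. Here $m=(k+1)[K:\QQ]$ and $T\asymp B$.

In case (b), for finite $t$ of degree exactly $e$, let $u=u(t)$ list the coefficients of the minimal polynomial $g_u$ of $t$ over $\ZZ$. Here $m=e+1$ and $T\asymp B^e$.

In both cases $t\mapsto u(t)$ has fibers of bounded size, and $\#\XB\asymp T^m$, by the theorems of Schanuel \cite{Schanuel} and of Masser and Vaaler \cite{MV}. Only $O(T^{m-1})$ points were left out in case (b). We say that a statement holds for \emph{almost all} $t$ if it fails for $O(T^{m-\delta})$ points of $\XB$, for some $\delta>0$. We always assume that $T$ is large. Note that $h(\varphi_t)\ll\log T$ for every $t\in\XB$.

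\section{Unit equations in a family of fields}

In this section $F$ and $A$ are as in Theorem \ref{units}, $n=\deg_XF$, and $\Delta(u)$ is the discriminant of $F$ with respect to $X$. Implied constants depend only on $F$, $A$ and $S$. We begin with a form of Eisenstein's theorem.

\begin{lem}\label{eisenstein}
Let $G\in\ZZ[s,X]$ be monic in $X$. Suppose that $G(0,X)$ is irreducible, with a root $\theta$ and discriminant $\Delta_0$. Let $\Theta\in\QQ(\theta)[[s]]$ be the unique root of $G$ with constant term $\theta$. Then for $g\in\ZZ[s,X]$, the coefficient of $s^i$ in $g(s,\Theta)$ becomes an algebraic integer when multiplied by $\Delta_0^{2i}$.
\end{lem}

\begin{proof}
The algebraic integer $\rho=G_X(0,\theta)$ divides $\Delta_0$. The polynomial $\rho^{-2}G(\rho^2\sigma,\theta+\rho\zeta)$ equals $\zeta$ plus a $\ZZ[\theta]$-linear combination of monomials divisible by $\sigma$ or by $\zeta^2$. It therefore has a root $\zeta\in\sigma\ZZ[\theta][[\sigma]]$, and so $\Theta\in\ZZ[\theta][[s/\rho^2]]$.
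\end{proof}

Let $K_0$ be a Galois number field over which $F$ splits into absolutely irreducible factors $F_i$, monic in $X$. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jouanolou}, each cover $F_i=0$ of affine space stays geometrically irreducible over a general line. So we can fix a non-zero vector $\omega\in\ZZ^m$ and a non-zero polynomial $\Pi(u)$ such that each $F_i(u+s\omega,X)$ is absolutely irreducible in $(s,X)$ whenever $\Pi(u)\neq0$. We may also assume that the homogeneous part of top degree of $\Delta$ does not vanish at $\omega$.

Put $\gamma=1/(10\,\#S)$. For each prime $p\in S$ take the least power of $p$ which is at least $T^{3\gamma}$, and let $q$ be the product of these powers. Then $qT^\gamma\leq T^{1/2}$. We call a point $u\in\ZZ^m\cap[-T,T]^m$ \emph{regular} if
\begin{enumerate}
\item[(i)] $F(u,X)$ is irreducible over $\QQ$ and $\Pi(u)\neq0$;
\item[(ii)] $\Delta(u+z\omega)\neq0$ for all $z\in\CC$ with $|z|\leq T^{1/2}$;
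\item[(iii)] $|\Delta(u)|_p\geq T^{-\gamma}$ for every prime $p\in S$.
\end{enumerate}

\begin{lem}\label{regular}
All but $O(T^{m-\delta})$ points of $\ZZ^m\cap[-T,T]^m$ are regular, for some $\delta>0$.
\end{lem}

\begin{proof}
Theorem \ref{cohen} deals with (i). If $\Delta$ is constant there is nothing more to prove, so let $D=\deg\Delta\geq1$. The box meets $O(T^{m-1})$ cosets $u_*+\ZZ\omega$, each in $O(T)$ consecutive points $u_*+z\omega$. The polynomial $\Delta(u_*+z\omega)$ has degree $D$ in $z$, and its leading coefficient does not depend on $u_*$.

If (ii) fails, then $z$ is within $T^{1/2}$ of one of its complex roots. This leaves $O(T^{1/2})$ values of $z$. If (iii) fails at $p$, then $z$ is within $p$-adic distance $O(T^{-\gamma/D})$ of one of its roots in $\overline{\QQ}_p$. This leaves $O(T^{1-\gamma/D})$ values of $z$.
\end{proof}

The next proposition is the heart of the paper.

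\begin{prop}\label{cluster}
There are constants $0<\eta<\gamma/2$ and $C_1\geq1$ with the following property. Let $u$ be regular and let $Y\geq C_1\log T$. Then there are only $O(1)$ integers $j$ with $|j|\leq T^\eta$ such that $F(u+jq\omega,X)$ is irreducible and the field $L_j=\QQ[X]/(F(u+jq\omega,X))$ contains an element $x_j\neq0,1$ with
\[N_S(x_j)\leq A\log T,\qquad Y\leq n\,h(x_j)<2Y.\]
\end{prop}

\begin{proof}
We will choose $\eta$ and $C_1$ below; no implied constant depends on them. Put $J=T^\eta$ and $G(s,X)=F(u+qs\omega,X)$. Since $G(0,X)$ is irreducible, $\mathcal{F}=\QQ(s)[X]/(G)$ is a field. For $j=0$, and for each $j$ as in the statement, let $\Theta_j\in L_j[[s-j]]$ be the root of $G$ whose constant term is the class of $X$. It defines an embedding $\mathcal{F}\to L_j[[s-j]]$ which commutes with $d/ds$. We call this the expansion at $j$.

\smallskip
\emph{Step 1: comparing the places of the fields $L_j$.} Let $\Sigma$ be the set of places of $L_0$ over $S$. We claim that for $w\in\Sigma$ and $0\leq l<n$,
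\begin{equation}\label{decay}
|\text{coefficient of }s^i\text{ in }\Theta_0^l|_w\leq T^{O(1)}T^{-\gamma i}.
\end{equation}
If $w$ is infinite, then by (ii) the roots of $G$ are holomorphic on $|s|\leq T^\gamma$. They are bounded there by $T^{O(1)}$, so the claim is Cauchy's estimate. If $w$ lies over $p$, apply Lemma \ref{eisenstein} to $F(u+z\omega,X)$ and substitute $z=qs$. By (iii), the coefficient has absolute value at most $(|q|_p|\Delta(u)|_p^{-2})^i\leq T^{-\gamma i}$. The same bounds hold for $\Theta_0$ itself.

Thus $\Theta_0(j)$ converges in each completion $L_{0,w}$ to a root of $G(j,X)$. For $v\in S$ this defines a homomorphism $L_j\otimes\QQ_v\to L_0\otimes\QQ_v$. It is an isomorphism, because $G$ is the product of the factors $X-\Theta_0^\sigma(s)$ over the embeddings $\sigma:L_0\to\overline{\QQ}_v$, and $G(j,X)$ has distinct roots. We use it to identify the places of $L_j$ over $S$, and their completions, with those of $L_0$. By the uniqueness of $\Theta_j$, the expansion at $j$ of an element of $\ZZ[s,X]/(G)$ is then obtained, at each $w\in\Sigma$, by re-expanding its expansion at $0$.

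For such an element $g$, with expansion $\sum g_is^i$ at $0$, put
\[\|g\|_w=\sum_{i\geq0}|g_i|_w(2J)^i\qquad(w\in\Sigma).\]
Since $|j|_w+1\leq2J$, every coefficient of the expansion of $g$ at $j$ has $w$-adic absolute value at most $\|g\|_w$.

\smallskip
\emph{Step 2: sorting the solutions into types.} For $w\in\Sigma$, let $\ell_w(a,b)$ be the linear form $b$, $a$ or $a+b$, according as the maximum defining $\lambda_w(x_j)$ is attained by $|x_j|_w$, $|x_j|_w^{-1}$ or $|1-x_j|_w^{-1}$. Ties are broken arbitrarily. Let $\mu_w$ be $\lambda_w(x_j)$ rounded down to a multiple of $Y/(100n\,\#S)$. In each of the three cases, all $a,b\in L_j$ satisfy
\begin{equation}\label{local}
|a+bx_j|_w\leq2\max\{1,|x_j|_w\}\max\{|\ell_w(a,b)|_w,\ \exp(-\mu_w)|a|_w,\ \exp(-\mu_w)|b|_w\}.
\end{equation}
We have $0\leq\mu_w\leq n(h(x_j)+\log2)\leq3Y$. So there are $O(1)$ possibilities for the type $(\ell_w,\mu_w)_{w\in\Sigma}$, and it is enough to bound the number of $j$ of one type. Fix a type, and put $\Lambda=\sum_{w\in\Sigma}n_w\mu_w$. By \eqref{three}, each $j$ of this type satisfies
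\begin{equation}\label{Lambda}
\Lambda\geq3n\,h(x_j)-\frac{Y}{100}-O(\log T).
\end{equation}

\smallskip
\emph{Step 3: the auxiliary functions.} Put
\[N=\Big\lceil\frac{3Y}{\gamma\log T}\Big\rceil,\qquad M=10N,\qquad E=N\log(2J)+\log T.\]
Then $M\ll Y/\log T$ and $E\ll\eta Y+\log T$. Let $V\geq1$, and set $V_w=V$ for infinite $w$ and $V_w=1$ for finite $w$. Consider the pairs $(a,b)$ of elements of $\mathcal{F}$ of the form
\[\sum_{0\leq i<M}\ \sum_{0\leq l<n}c_{il}s^iX^l,\qquad c_{il}\in\ZZ,\quad|c_{il}|\leq V.\]
If $g$ is one of $a$, $b$ and $a+b$, then \eqref{decay} gives $|g_i|_w\leq V_wMT^{O(1)}\min\{1,T^{-\gamma(i-M)}\}$. Since $4J\leq T^\gamma$, it follows that
\begin{equation}\label{trivial}
\|g\|_w\leq V_w\exp(O(E)),\qquad\sum_{i\geq11N}|g_i|_w(2J)^i\leq V_w\exp(-3Y+O(E)).
\end{equation}

For each $w\in\Sigma$, each of the first $11N$ coefficients of $\ell_w(a,b)$ lies in a ball of radius $V_w\exp(O(E))$ in $L_{0,w}$. This ball can be cut into $\exp(n_w\mu_w+O(E))$ pieces of diameter at most $V_w\exp(-\mu_w)$. Altogether we obtain $\exp(11N(\Lambda+O(E)))$ boxes. On the other hand, there are more than $V^{20nN}$ pairs $(a,b)$ with all $c_{il}\geq0$. Hence we can choose $V$ with
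\begin{equation}\label{V}
n\log V=\tfrac{11}{20}\Lambda+O(E)
\end{equation}
so that two pairs fall in the same box. Let $(a,b)\neq(0,0)$ be their difference. By \eqref{trivial} and $\mu_w\leq3Y$, for all $w\in\Sigma$ we have
\begin{equation}\label{small}
\|a\|_w,\ \|b\|_w\leq V_w\exp(O(E)),\qquad\|\ell_w(a,b)\|_w\leq V_w\exp(-\mu_w+O(E)).
\end{equation}

\smallskip
\emph{Step 4: vanishing at each solution.} Let $j$ have the given type. Expand $a$ and $b$ at $j$, and write
\[a+bx_j=\sum_{i\geq0}z_i(s-j)^i,\qquad z_i\in L_j.\]
For $w\mid S$, Step 1 together with \eqref{local} and \eqref{small} gives
\[|z_i|_w\leq\max\{1,|x_j|_w\}\,V_w\exp(-\mu_w+O(E)).\]
For $w\nmid S$, Lemma \ref{eisenstein} gives $|z_i|_w\leq\max\{1,|x_j|_w\}\,|\Delta_j|_w^{-2i}$. Here $\Delta_j=\Delta(u+jq\omega)$ is a non-zero integer of size $T^{O(1)}$. Suppose that $z_i\neq0$. Then the product formula, followed by \eqref{V} and \eqref{Lambda}, yields
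\begin{align*}
0&\leq n\,h(x_j)+n\log V-\Lambda+O(E+i\log T)\\
&\leq n\,h(x_j)-\tfrac{27}{20}\,n\,h(x_j)+\tfrac{1}{100}Y+O(E+i\log T)\\
&\leq-\tfrac13Y+O\big(\eta Y+(i+1)\log T\big).
\end{align*}
Now fix $\eta$ small enough, and take $C_1$ large. The last line is then negative for all $i\leq\kappa Y/\log T$, where $\kappa>0$ is a constant. So $a+bx_j$ vanishes at $j$ to order greater than $\nu=\lfloor\kappa Y/\log T\rfloor$, and $\nu\gg M$.

\smallskip
\emph{Step 5: the Wronskian.} Suppose that a non-zero $g\in\mathcal{F}$ is represented by a polynomial of degree $O(M)$ in $s$ and $O(1)$ in $X$. Its norm to $\QQ(s)$ is a non-zero polynomial of degree $O(M)$. If the expansion of $g$ at $j$ vanishes to order at least $\nu$, so does the norm. This can happen for only $O(M/\nu)=O(1)$ values of $j$. It therefore suffices to find one such $g$ which vanishes to order at least $\nu$ at every $j$ of our type.

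Let $W=ab'-a'b$, where the prime denotes $d/ds$. The expansion of $W$ at $j$ is
\[(a+bx_j)b'-(a+bx_j)'b,\]
which vanishes to order at least $\nu$. If $W\neq0$, we can take $g=G_XW$, since $X'=-G_s/G_X$ in $\mathcal{F}$. If $b=0$, we can take $g=a$.

In the remaining case $b\neq0$ and $a=-cb$, where $c\in\mathcal{F}$ has derivative zero and so is algebraic over $\QQ$. The field $\mathcal{F}$ embeds in $K_0(s)[X]/(F_1(u+qs\omega,X))$, in which $K_0$ is algebraically closed by (i). Thus all conjugates of $c$ lie in $K_0$. If $x_j$ were a conjugate of $c$, then Theorem \ref{baker} for the fixed field $K_0$ would give $Y\ll\log T$, which is false for large $C_1$. Hence $a+bx_j=(x_j-c)b$ is a non-zero constant multiple of the expansion of $b$ at $j$, and we can take $g=b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{units}]
Take $C=C_1$. By Lemma \ref{regular}, it is enough to count the set $\mathcal{E}$ of regular points at which the conclusion fails. The field attached to $u\in\mathcal{E}$ has discriminant dividing $\Delta(u)$. So by Theorem \ref{baker}, a counterexample $x$ at $u$ satisfies
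\[C_1\log T\leq n\,h(x)\leq T^{O(1)}.\]
This range is covered by $O(\log T)$ intervals $[Y,2Y)$ with $Y\geq C_1\log T$.

Partition $\ZZ^m$ into progressions with difference $q\omega$ and length $\lfloor T^\eta\rfloor$. Since $qT^\eta\leq T$, only $O(T^{m-\eta})$ of them meet the box $[-T,T]^m$. If a progression contains a point of $\mathcal{E}$, then Proposition \ref{cluster}, applied at that point, shows that it contains $O(\log T)$ points of $\mathcal{E}$. Therefore $\#\mathcal{E}\ll T^{m-\eta}\log T$.
\end{proof}

\section{Heights of points with integral image}

\begin{lem}\label{reduction}
Let $\psi\in L(z)$ have degree $d\geq2$, with $\psi^2$ not a polynomial, and suppose that the poles of $\psi^4$ are rational over the number field $L$. If $y\in\PP^1(L)$ and $\psi^4(y)\in\OS$, then there is an $x\in L\setminus\{0,1\}$ with
\[N_S(x)\ll_dh(\psi)+1,\qquad|h(x)-h(y)|\ll_dh(\psi)+1.\]
\end{lem}

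\begin{proof}
Let $\chi$ be a M\"obius transformation over $L$ which takes $0,1,\infty$ to three distinct poles of $\psi^4$, and put $x=\chi^{-1}(y)$. Since $y$ is not a pole, $x\neq0,1,\infty$. Both $\chi$ and $g=\psi^4\circ\chi$ have height $O_d(h(\psi)+1)$, so the second estimate follows from \eqref{functorial}.

Write $g=[P:Q]$, with forms of degree $r=d^4$ in $X_0,X_1$. Then $X_0X_1(X_0-X_1)$ divides $Q$. Let $|g|_w$ be the largest absolute value of a coefficient of $P$ or $Q$. For $w\nmid S$, choose coordinates $x=[x_0:x_1]$ with $\max\{|x_0|_w,|x_1|_w\}=1$. Integrality says that $|P(x_0,x_1)|_w\leq|Q(x_0,x_1)|_w$. The usual resultant inequality and Gauss's lemma now give
\[|\Res(P,Q)|_w\leq|g|_w^{2r-1}|Q(x_0,x_1)|_w\leq|g|_w^{2r}|x_0x_1(x_0-x_1)|_w=|g|_w^{2r}\exp(-\lambda_w(x)).\]
The quantity $\log(|g|_w^{2r}/|\Res(P,Q)|_w)$ is non-negative at every finite place and bounded below at the infinite ones. Summing it over all places, we obtain $N_S(x)\leq2r\,h(g)+O_d(1)$.
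\end{proof}

\begin{proof}[Proof of Theorem \ref{heights}]
Let $\bu$ be a vector of $m$ variables, and let $\tau$ be the parameter that it encodes. In case (a) this is the point with affine coordinates $\xi_i(\bu)/\xi_0(\bu)$, and in case (b) it is a root of $g_{\bu}$. In both cases $\tau$ is a generic point of $\PP^k$.

Choose a finite extension of $\QQ(\bu)$ which contains $K$ and the coordinates of $\tau$, and over which the denominator of $\varphi_\tau^4$ splits into linear forms. Write it as $\QQ(\bu,\vartheta)$ with $\vartheta$ integral over $\ZZ[\bu]$, and let $F$ be the minimal polynomial of $\vartheta$. Fix a homogeneous lift of $\varphi_\tau^4$ with coefficients in $K[\tau]$. For a suitable non-zero $Z\in\ZZ[\bu]$, the ring $R=\QQ[\bu,1/Z,\vartheta]$ contains $K$, the coordinates of $\tau$, the coefficients of the linear forms, and the inverse of the resultant of the lift. We also take $Z$ divisible by the norm of $\xi_0(\bu)$ in case (a), and by the leading coefficient of $g_{\bu}$ in case (b).

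For almost all $t$ we have $Z(u(t))\neq0$. For such $t$, there is a homomorphism of $K$-algebras $K[\bu,1/Z,\tau]\to\Qbar$ with $\bu\mapsto u(t)$ and $\tau\mapsto t$. It extends to the integral extension $R$. The image of $R$ is a field $\QQ(\theta)$ with $F(u(t),\theta)=0$. This field contains $K(t)$, and the poles of $\varphi_t^4$ are rational over it.

Now let $y\in\PP^1(K(t))$ satisfy $\varphi_t^4(y)\in\OS$. Lemma \ref{reduction} gives $x\in\QQ(\theta)$ with $h(y)=h(x)+O(\log T)$ and $N_S(x)\leq A\log T$, where $A$ does not depend on $t$ or $y$. The result follows from Theorem \ref{units}.
\end{proof}

\section{An upper bound for every orbit}

To compute an average, we must also control the exceptional parameters. The determinant in the following proof is the one used by M.~Baker in \cite{Baker}.

By \eqref{functorial}, there is a constant $C_0$ such that, for all $t\in\XB$ and $y\in\PP^1(\Qbar)$,
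\begin{equation}\label{growth}
h(y)\geq C_0\log T\quad\Longrightarrow\quad h(\varphi_t(y))\geq\tfrac32h(y).
\end{equation}

\begin{prop}\label{every}
For every $t\in\XB$, we have $\#(\Orb_{\varphi_t}(\beta_t)\cap\OS)\leq(\log T)^{O(1)}$.
\end{prop}

\begin{proof}
Put $\psi=\varphi_t$ and $y_i=\psi^i(\beta_t)$. The field generated over $K(t)$ by the poles of $\psi^4$ is generated over $\QQ$ by $O(1)$ numbers of bounded degree and of height $O(\log T)$. Its discriminant is therefore $T^{O(1)}$. By Lemma \ref{reduction} and Theorem \ref{baker}, if $y_{i+4}\in\OS$ then $h(y_i)\leq T^{O(1)}$. So by \eqref{growth}, once the orbit reaches height $C_0\log T$, only $O(\log T)$ further terms can be integral. It remains to prove that if $y_0,\dots,y_{r-1}$ are distinct and of height less than $C_0\log T$, then $r\leq(\log T)^{O(1)}$.

We may assume $r>d$. Take $l$ maximal with $d^l+l\leq r$, and put $N=d^l$, so that $N\gg r$. Let $\Psi$ be a homogeneous lift of $\psi$ over $K(t)$, and write $\Psi^j=(P_j,Q_j)$. The $N$ forms
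\[\Phi_\alpha=\prod_{0\leq j<l}P_j^{\alpha_j}Q_j^{d-1-\alpha_j},\qquad\alpha\in\{0,\dots,d-1\}^l,\]
have degree $N-1$. They are linearly independent, because the functions $\prod_j\psi^j(z)^{\alpha_j}$ form a basis of $\Qbar(z)$ over $\Qbar(\psi^l(z))$. Choose coordinate vectors $\tilde y_i$ over $K(t)$ for the $y_i$. By Vandermonde's formula,
\[\mathcal{D}=\det\big(\Phi_\alpha(\tilde y_i)\big)_{\alpha,\,0\leq i<N}=\pm c\prod_{i<i'<N}\det(\tilde y_i,\tilde y_{i'})\neq0,\]
where $c$ is the determinant of the coefficients of the $\Phi_\alpha$. For each place $w$ of $K(t)$, put
\[\mathcal{D}_w=|\mathcal{D}|_w\prod_{i<N}\prod_{j<l}\max\{|P_j(\tilde y_i)|_w,|Q_j(\tilde y_i)|_w\}^{-(d-1)}.\]
This does not change when $\Psi$ or the $\tilde y_i$ are rescaled. It is at most $1$ for finite $w$ and at most $N!$ for infinite $w$. By the product formula,
\begin{equation}\label{detsum}
-\sum_wn_w\log\mathcal{D}_w=[K(t):\QQ](d-1)\sum_{i<N}\sum_{j<l}h(y_{i+j})\ll Nl\log T.
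\end{equation}

Since $h(\psi)\ll\log T$, the product of the rational primes below the places of bad reduction of $\psi$ is $T^{O(1)}$. So $\psi$ has good reduction at a place $w$ over some prime $p\ll\log T$. The residue field of $w$ has size $q_w\leq(\log T)^{O(1)}$. Normalize $\Psi$ and the $\tilde y_i$ to be primitive at $w$. Then $\mathcal{D}_w\leq\prod_{i<i'}|\det(\tilde y_i,\tilde y_{i'})|_w$. At least $N^2/(2q_w+2)-N/2$ pairs of our points have the same reduction, and each contributes at least $\log 2$ to $-n_w\log\mathcal{D}_w$. Comparing with \eqref{detsum}, we get $N\ll q_w\log N\log T$, as required.
\end{proof}

\section{Average number of integral points in a family}

Put $f_n=\varphi^n(\beta)$. This is a morphism $U\to\PP^1$ over $K$, with $f_n(t)=\varphi_t^n(\beta_t)$. We write any such morphism as $f=[P:Q]$, with coprime forms $P,Q$ in $\xi_0,\dots,\xi_k$ of common degree $\deg f$.

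For a fixed non-constant $f$ in case (b), the parameters with $f(t)\in\OS$ have density zero by \cite[Corollary 5.1]{GH}. We need a power saving, and some uniformity in $f$.

\begin{lem}\label{single}
Fix $D$ and $A$. Let $f:U\to\PP^1$ be a non-constant morphism over $K$ with $\deg f\leq D$ and $h(f)\leq A\log T$. Then $f(t)\in\OS$ for only $O(T^{m-1/3})$ points $t\in\XB$, uniformly in $f$.
\end{lem}

\begin{proof}
Call an element of $\OK$ \emph{moderate} if its conjugates are bounded by $T^{O(1)}$. We may take the coefficients of $P$ and $Q$ to be moderate. We use the following fact. If $\rho\neq0$ is moderate, then only $T^{o(1)}$ non-zero moderate elements have all their prime factors dividing $\rho$ or lying over $S$. Indeed, for each $\varepsilon>0$, the number of ideals of norm at most $X$ composed of these primes is at most
\[X^\varepsilon\prod_{\mathfrak p}\big(1-(\mathrm{N}\mathfrak p)^{-\varepsilon}\big)^{-1}\ll_\varepsilon(X\,|\mathrm{N}\rho|)^\varepsilon,\]
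and each ideal has at most $(\log T)^{O(1)}$ moderate generators.

In case (a), we may assume that $Q$ involves $\xi_0$. Put $\xi'=(\xi_1,\dots,\xi_k)$ and $\rho(\xi')=\Res_{\xi_0}(P,Q)$. Discard the $O(T^{m-1})$ points at which $\rho(\xi')$, or the leading coefficient of $Q$ in $\xi_0$, vanishes. Fix $\xi'$. If $f(t)\in\OS$, then $Q(\xi)$ divides $P(\xi)$ in $\OS$, and hence divides $\rho(\xi')$. So there are $T^{o(1)}$ possible values of $Q(\xi)$, each taken by at most $D$ values of $\xi_0$. The total is at most $T^{m-1+o(1)}$.

In case (b), Theorem \ref{cohen} allows us to assume that $g_u$ is irreducible over $K$, where $u=u(t)$. If $f(t)\in\OS$, then $f$ is $S$-integral at every root of $g_u$. Regard $g_u$ as a primitive binary form. At a prime which neither lies over $S$ nor divides $\Res(P,Q)$, no root of $g_u$ can reduce to a root of $Q$. So no such prime divides the non-zero moderate number $\Res(g_u,Q)$, which therefore has $T^{o(1)}$ possible values. This resultant is a non-constant polynomial in $u$ of bounded degree, so it takes each value $O(T^{m-1})$ times.
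\end{proof}

Next we show that almost every orbit becomes large quickly.

\begin{lem}\label{escape}
Suppose that $\Orb_\varphi(\beta)$ is infinite, and fix $C_2>0$. There is an index $n_1\ll\log\log T$ such that $h(f_{n_1}(t))>C_2\log T$ for almost all $t$, and such that $\deg f_n\ll1$ and $h(f_n)\ll\log T$ for all $n\leq n_1+3$.
\end{lem}

\begin{proof}
First suppose that the degrees $\deg f_n$ are unbounded. We show that any fixed $n_1$ works, provided that $f=f_{n_1}=[P:Q]$ has large enough degree $D$. In case (b) this is clear, since $h(f(t))=Dh(t)+O(1)$ and $h(t)\geq\frac12\log B$ for almost all $t$.

In case (a), a linear change of coordinates over $\ZZ$ lets us assume that the coefficient $b$ of $\xi_0^D$ in $Q$ is non-zero. Take $P,Q$ with coefficients in $\OK$, and fix $\xi'$ with $\rho(\xi')\neq0$, in the notation of the previous proof. The ideal $\mathfrak g=(P(\xi),Q(\xi))$ divides $\rho(\xi')$, so it has $T^{o(1)}$ possible values. If $D+1$ values of $\xi_0$ give the same $\mathfrak g$, then by Lagrange interpolation $\mathfrak g$ divides $b$ times their Vandermonde determinant. If these values lie in a cube of side $T^\varepsilon$ in $\OK\cong\ZZ^{[K:\QQ]}$, for a small fixed $\varepsilon>0$, it follows that $\mathrm{N}\mathfrak g\leq T$. Thus each such cube contains only $T^{o(1)}$ values of $\xi_0$ with $\mathrm{N}\mathfrak g>T$.

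Moreover, outside a proportion $O(T^{-1/2})$ of the values of $\xi_0$, each conjugate of $\xi_0$ is at distance at least $T^{1/2}$ from the roots of the corresponding conjugate of $Q(\,\cdot\,,\xi')$. Then every conjugate of $Q(\xi)$ has absolute value $\gg T^{D/2}$. So for almost all $t$,
\[h(f(t))\geq\frac{\log|\mathrm{N}Q(\xi)|-\log\mathrm{N}\mathfrak g}{[K:\QQ]}\geq\Big(\frac D2-1\Big)\log T-O(1).\]
This is enough when $D$ is large.

Now suppose that $\deg f_n\leq D$ for all $n$, with $D\geq1$. A map of degree at most $D$ is determined by its values on any subset of $U$ which lies on no hypersurface of degree $2D$. Choose a finite such subset of $U(K)$. Since the $f_n$ are distinct, this subset contains a point $t_0$ for which $\beta_{t_0}$ has infinite orbit. Hence
\[d^n\ll h(f_n(t_0))\ll h(f_n)+1\]
for large $n$. In the other direction, iterating a homogeneous lift of $\varphi$ represents $f_n$ by a pair of forms of degree and height $O(d^n)$. After removing their common factor, Gelfond's inequality \cite[\S1.6]{BG} gives $h(f_n)\ll d^n$. Thus $h(f_n)\asymp d^n$ for large $n$.

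Let $\mathcal{Y}_n$ be the set of $t\in\XB$ with $h(f_n(t))\leq C_2\log T$, and suppose that it lies on no hypersurface of degree $2D$. Each $t\in\mathcal{Y}_n$, with $f_n(t)=[y_0:y_1]$, gives a linear equation $y_1P(t)=y_0Q(t)$ of height $O(\log T)$ in the coefficients of a pair of forms of degree $\deg f_n$. These equations have a one-dimensional space of solutions, corresponding to $f_n$. By Cramer's rule, $h(f_n)\leq C_3\log T$ for a constant $C_3$ independent of $n$.

Let $n_1$ be the least index with $h(f_{n_1})>C_3\log T$. Then $d^{n_1}\ll\log T$, which gives the required bounds for $n_1$ and $h(f_n)$. The set $\mathcal{Y}_{n_1}$ lies on a hypersurface of degree $2D$, so it has $O(T^{m-1})$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $\Orb_\varphi(\beta)$ is infinite. Let $C$ be the constant of Theorem \ref{heights}, and choose $C_2\geq C_0$ with $C_2\log T\geq C\log B$. Let $n_1$ be given by Lemma \ref{escape}. By \eqref{growth}, for almost all $t$ we have $h(f_n(t))>C\log B$ for every $n\geq n_1$. So by Theorem \ref{heights}, for almost all $t$ no term $f_n(t)$ with $n\geq n_1+4$ lies in $\OS$.

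This leaves $O(\log\log T)$ functions $f_n$, all of bounded degree and of height $O(\log T)$. If $\Orb_\varphi(\beta)$ is finite, we are in this situation from the start. By Lemma \ref{single}, for almost all $t$ none of the non-constant ones takes a value in $\OS$. The constant ones contribute only elements of $\mathcal{C}$, and $\mathcal{C}$ is contained in every orbit. Therefore $\Orb_{\varphi_t}(\beta_t)\cap\OS=\mathcal{C}$ for all but $O(T^{m-\delta})$ points $t\in\XB$, for some $\delta>0$.

Applying Proposition \ref{every} to the remaining points, we find that
\[\sum_{t\in\XB}\#(\Orb_{\varphi_t}(\beta_t)\cap\OS)=\#\mathcal{C}\cdot\#\XB+O\big(T^{m-\delta}(\log T)^{O(1)}\big).\]
Since $\#\XB\asymp T^m$ and $T\gg B$, the theorem follows after decreasing $\delta$.
\end{proof}

\end{document}
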